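\documentclass[12pt, a4paper, parskip=half, abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\title{The cohomology of congruence subgroups of isometry groups below the Witt index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Fr}{\mathcal F}
\newcommand{\tH}{\widetilde H}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator*{\colim}{colim}
\begin{document}
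\maketitle
\begin{abstract}
We describe the mod $\ell$ cohomology of congruence subgroups of orthogonal, symplectic and unitary groups over number fields in degrees at most $g-7$, where $g$ is the Witt index. In this range the completed cohomology is finite, carries the trivial action, does not depend on the form, and is given by Grothendieck-Witt theory. This yields a local-to-global principle for torsion cohomology that holds for all forms and all levels.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The real cohomology of an arithmetic group is well understood in low degrees. By a theorem of Borel (\cite{Bor74}), it can be read off from the ambient Lie group, and so it is unchanged by passage to a subgroup of finite index. With torsion coefficients this fails already in degree one (\cite{LS76}), because congruence quotients contribute classes of their own. What one can hope for is that the low-degree cohomology of every congruence subgroup is assembled from that of its congruence completion and from one universal piece of global origin.

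For full isometry groups there is a familiar source of global classes. Let $R$ be a ring of integers, and let $\GW(R)$ be the group completion of the groupoid of nonsingular forms of a given type over $R$. The group completion theorem (\cite{MS76}) gives
$$H_*(\GW(R)_0)\cong\colim_n H_*(O(H^n)),$$
where $H$ is the hyperbolic plane. The colimit is attained at a finite stage (\cite{Cha87}, \cite{MvdK02}, \cite{Fri17}), and the left-hand side can be studied by the methods of \cite{CDH} and \cite{HS}. Nadig (\cite{Nad25}) recently proved stability for metabolic symmetric bilinear forms over certain principal ideal domains, which settles the case of cofinal forms over these rings. He leaves open how to reach the stable homology of other forms, such as the diagonal metabolic forms over $\Z[i]$. Our aim is to treat all forms and all levels at once.

A model is provided by the linear groups. Calegari and Emerton (\cite{CE16}) showed that their completed homology stabilises and that the stable action is trivial, and Calegari (\cite{Cal15}) identified the stable value in terms of algebraic $K$-theory. Iwasa (\cite{Iwa20}) proved a version for pro-rings with a range of slope $1/2$, and Randal-Williams (\cite{RW22}) computed the mod $p$ cohomology of the principal congruence subgroups of $SL_n(\Z)$ of $p$-power level in degrees below about $p$. For isometry groups, the results known to us describe growth only. Putman and Sam (\cite{PS17}) prove representation stability for symplectic congruence subgroups of fixed level. Abert, Bergeron, Fr\k{a}czyk and Gaboriau (\cite{ABFG}) prove that, in degrees below the rational rank, the mod $\ell$ Betti numbers of principal congruence subgroups grow sublinearly in the index.

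To state our results, let $F$ be a number field with a possibly trivial involution $a\mapsto\bar a$, and let $R$ be its ring of integers. Let $\varepsilon=\pm1$, with $\varepsilon=1$ if the involution is non-trivial. A \emph{form} over $R$, or over a localisation of $R$, is a finitely generated projective module with an $\varepsilon$-hermitian form $\lambda$ that is even, meaning that each $\lambda(x,x)$ has the shape $a+\varepsilon\bar a$. This covers quadratic, alternating and hermitian forms, and every symmetric bilinear form becomes even once $2$ is inverted. In all cases we write $O(V)$ for the isometry group of $V$. We fix a prime $\ell$ and a positive integer $N$ subject to:

\begin{ass}\label{ass}
The prime $\ell$ divides $N$, and $S\coloneqq R[1/N]$ is a principal ideal domain. If the involution is non-trivial, then $1=a+\bar a$ for some $a\in S$.
\end{ass}

Let $V$ be a nonsingular form over $S$. Its Witt index is that of $V\otimes_SF$. For an $R$-lattice $L\subset V$, put $\Gamma_L(m)\coloneqq\ker(O(L)\to GL(L/mL))$. A \emph{congruence subgroup} of $O(V)$ is a subgroup that contains some $\Gamma_L(N^r)$ with finite index. Assumption \ref{ass} costs no generality: any congruence subgroup, in the usual sense, of the isometry group of a nonsingular form over $F$ is of this kind once $N$ is sufficiently divisible. The \emph{completed cohomology}
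$$\tH^*(V)\coloneqq\colim_r H^*(\Gamma_L(N^r),\Fl)$$
does not depend on $L$, and $O(V)$ acts on it by conjugation. Let $\Phi_r$ be the base component of the homotopy fibre of $\GW(R)\to\GW(R/N^r)$, and put
$$\HH^*\coloneqq\colim_r H^*(\Phi_r,\Fl).$$

\begin{theorem}\label{mainintro}
Let $V$ be a nonsingular form over $S$ of Witt index $g$, and let $d\leq g-7$. Then $\tH^d(V)$ is finite, $O(V)$ acts trivially on it, and
$$\tH^d(V)\cong\HH^d.$$
The restriction $\tH^d(V\oplus V')\to\tH^d(V)$ is bijective for every nonsingular form $V'$.
\end{theorem}

The range does not depend on $F$, $\ell$, $N$, or the anisotropic part of $V$. One should not expect to improve it by more than a constant, as Betti numbers of subgroups of finite index can be unbounded in degree $g$ (\cite{Tsh21}).

For a congruence subgroup $\Gamma$, let $\widehat\Gamma$ be its $N$-adic completion, that is, its closure in $\prod_{p\mid N}GL(V\otimes\Q_p)$. We write $L^\#$ for the dual of a lattice $L$. The local-to-global principle reads as follows.

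\begin{theorem}\label{formulaintro}
Let $\Gamma\subset O(V)$ be a congruence subgroup, with $V$ of Witt index $g$.
\begin{enumerate}
\item There is a multiplicative spectral sequence converging to $H^*(\Gamma,\Fl)$ with $E_2^{p,q}=H^p(\widehat\Gamma,\Fl)\otimes\HH^q$ for $q\leq g-7$.
\item Suppose that $\ell$ is odd, or that $\Gamma$ preserves an even lattice $L$ and acts trivially on $L^\#/L$. Then there are a nonsingular form $W$ over $R$ and a homomorphism $\Gamma\to O(W)$, with image $Q_r$ modulo $N^r$, such that
$$H^d(\Gamma,\Fl)\cong\colim_rH^d(Y_r,\Fl)\quad\text{for }d\leq g-7.$$
Here $Y_r$ is the component of the homotopy pullback $BQ_r\times_{\GW(R/N^r)}\GW(R)$ to which $B\Gamma$ maps.
\end{enumerate}
\end{theorem}

For $\ell=2$ and a general $\Gamma$ we obtain only the spectral sequence. In all cases, sublinear growth is replaced by boundedness, and at deep level there is a product formula.

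\begin{kor}\label{boundintro}
Let $V$ have Witt index $g$, and let $d\leq g-7$.
\begin{enumerate}
\item The dimension of $H^d(\Gamma,\Fl)$ is bounded as $\Gamma$ runs over the congruence subgroups of $O(V)$.
\item For each lattice $L$ there is an $r$ such that every congruence subgroup $\Gamma\subset\Gamma_L(N^r)$ satisfies
$H^d(\Gamma,\Fl)\cong\bigoplus_{p+q=d}H^p(\widehat\Gamma,\Fl)\otimes\HH^q.$
\end{enumerate}
\end{kor}

It also follows that homological stability for these groups can be checked locally.

\begin{kor}\label{localintro}
Let $\Gamma\subset\Gamma'$ be congruence subgroups of $O(V)$ and $O(V\oplus V')$, where $V$ has Witt index at least $d+7$. If $H^j(\widehat\Gamma{}',\Fl)\to H^j(\widehat\Gamma,\Fl)$ is bijective for $j\leq d+1$, then $H^j(\Gamma',\Fl)\to H^j(\Gamma,\Fl)$ is bijective for $j\leq d$.
\end{kor}

The proof of Theorem \ref{mainintro} rests on the fact that unipotent groups have no completed homology. A class that comes from a smaller form is therefore fixed by two opposite unipotent radicals, and hence by everything. This use of triangular subgroups goes back to work on excision in $K$-theory (\cite{SW92}). To reach slope one, we apply the same principle to the higher differentials of a stability spectral sequence, and combine it with a device of Nesterenko and Suslin (\cite{NS89}).

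Finally, let us return to $\Z[i]$. Our results apply to the isometry group of any non-degenerate symmetric bilinear form over any ring of integers, cofinal or not. In Example \ref{gauss} we check that the diagonal metabolic forms over $\Z[i]$ satisfy the hypothesis of Theorem \ref{formulaintro}(2) even when $\ell=2$. Their cohomology in low degrees is thus expressed through even Grothendieck-Witt theory and finite groups.

\section{Preliminaries}
From now on, all homology and cohomology has coefficients in $\Fl$, and the cohomology of a profinite group is its continuous cohomology.

\subsection{Profinite ingredients}
Let $G$ be a group with a descending chain of normal subgroups $\Gamma_r$ of finite index, and put $K=\lim G/\Gamma_r$. We assume that each $H_q(\Gamma_r)$ is finite. This holds for arithmetic groups (\cite{BS73}) and for their extensions by finitely generated nilpotent groups, which are the only cases we meet. Put
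$$A_q(G)\coloneqq\lim_rH_q(\Gamma_r),\qquad\tH^q(G)\coloneqq\colim_rH^q(\Gamma_r).$$
These are a profinite and a discrete $K$-module, dual to each other. The colimit of the Hochschild-Serre spectral sequences is
\begin{equation}\label{HS}
E_2^{p,q}=H^p(K,\tH^q(G))\implies H^{p+q}(G).
\end{equation}
Inverse limits of finite vector spaces are exact, so we may also pass to the limit in homological spectral sequences with finite terms.

Give a subgroup $G'\subset G$ the induced chain, and let $K'\subset K$ be its closure. By Shapiro's lemma, $H_q(\Gamma_r,\Fl[G/G'])$ is induced from the $G'/(G'\cap\Gamma_r)$-module $H_q(G'\cap\Gamma_r)$. Hence
\begin{equation}\label{ind}
\lim_rH_q(\Gamma_r,\Fl[G/G'])\cong\Fl[[K]]\cotimes_{\Fl[[K']]}A_q(G').
\end{equation}
This completed induction is an exact functor, and the module induced from $M$ is topologically spanned by the $G$-translates of $M$.

The second part of the next lemma is a form of Zeeman's comparison theorem (\cite{Zee57}).

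\begin{lem}\label{compare}
Let $\phi$ be a filtered colimit of maps of cohomological Serre spectral sequences, induced by maps of fibrations.
\begin{enumerate}
\item If $\phi$ is bijective on $E_2^{p,q}$ for $p+q\leq d$, and injective for $p+q=d+1$ and $p\geq2$, then it is bijective on the abutments in degrees $\leq d$.
\item Suppose that $E_2^{p,q}=E_2^{p,0}\otimes E_2^{0,q}$ for $q\leq m$ in source and target, and that $\phi$ is bijective on $E_2^{*,0}$ and on the abutments in degrees $\leq m$. Then it is bijective on $E_2^{0,q}$ for $q\leq m-2$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis of (1) passes from each page to the next, which proves (1). For (2), suppose that $\phi$ is bijective on $E_2^{0,q}$ for $q<d$, where $d\leq m-2$. Let $H^*$ be the abutment, and let $H^*_{<d}$ be the abutment obtained after truncating the cochains of the fibres to degrees $<d$. By the argument for (1), $\phi$ is bijective on $H^j_{<d}$ for $j\leq d+1$. Now apply the five lemma to
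$H^d_{<d}\to H^d\to E_2^{0,d}\to H^{d+1}_{<d}\to H^{d+1}$.
\end{proof}

\begin{lem}\label{lazard}
For fixed $m$ and $j$, the dimension of $H^j(K)$ is bounded as $K$ runs over the closed subgroups of $\prod_{p\mid N}GL_m(\Z_p)$.
\end{lem}
\begin{proof}
The elements congruent to $1$ modulo $N^2$ form a pronilpotent normal subgroup of $K$ of bounded index. Its Sylow $\ell$-subgroup is torsion-free of rank at most $m^2$, so it has a characteristic uniform subgroup of bounded index (\cite[Thms. 3.10 and 4.5]{DDMS}). The cohomology of a uniform group of dimension $k$ is an exterior algebra on $k$ classes of degree one (\cite{Laz65}, \cite[Thm. 5.1.5]{SW00}). Thus $K$ has a normal subgroup of bounded index with bounded cohomology, and the Hochschild-Serre spectral sequence gives the claim.
\end{proof}

\subsection{Stability for families of groups}
We need one special case of \cite[Thm. 3.1]{RWW17}. Let $1=Q_0\subset Q_1\subset\cdots$ be groups that form a symmetric monoidal groupoid with objects $0,1,2,\dots$, the inclusions being given by the sum with the object $1$. The space of destabilisations of the object $n$ is the semi-simplicial set whose $p$-simplices are $Q_n/Q_{n-p-1}$.

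\begin{theorem}\label{machine}
If the space of destabilisations of $n$ is $\lfloor\frac{n-a-2}2\rfloor$-connected for all $n>a$, then $H_i(Q_n)\to H_i(Q_{n+1})$ is bijective for $i\leq\frac{n-a-1}2$.
\end{theorem}

\section{Forms and associated semi-simplicial sets}
This section collects the algebra that we need.

We use quadratic modules in the sense of Bak, with the conventions of \cite{Fri17}. Thus a ring $A$ with involution comes with a form parameter $\Lambda$, and a module $M$ comes with $\lambda$, linear in the second variable, and with a refinement $\mu\colon M\to A/\Lambda$. If $A$ is torsion-free we take $\Lambda=\{a\mid a+\varepsilon\bar a=0\}$, so that a finitely generated projective quadratic module is a form as in the introduction. For $R/m$ we take the image of the form parameter of $R$. This also specifies $\GW(R/m)$.

Let $(e,f)$ be a hyperbolic pair in $M$, so that $\mu(e)=\mu(f)=0$ and $\lambda(e,f)=1$. For $v$ orthogonal to $e$ and $f$, and $c\in A$ representing $\varepsilon\mu(v)$, the \emph{Eichler transformation}
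$$t(e;v,c)\colon z\longmapsto z+v\lambda(e,z)-e\bigl(\varepsilon\lambda(v,z)+c\lambda(e,z)\bigr)$$
is an isometry. These form a group $T(e)$, and $T(f)$ is defined by the same formula. Suppose that $(x,y)$ is a hyperbolic pair orthogonal to $(e,f)$, and put $\alpha=t(f;x\varepsilon,0)$ and $\beta=t(e;y,0)$. Then $\alpha$ sends $e,x$ to $e+x,x$, and $\beta$ sends them to $e,x-e$. So $\alpha$ and $\beta$ generate the image of $SL_2(\Z)$, acting on $\langle e,x\rangle$ and dually on $\langle f,y\rangle$. In particular,
\begin{equation}\label{swap}
\alpha\beta\alpha(e,f)=(x,y),
\end{equation}
and $\alpha\beta\alpha$ is the identity on the complement of the two planes.

Let $M_n=M_0\oplus H^n$, with standard pairs $(e_i,f_i)$, and let $\EO(M_n)$ be the group generated by all $T(e_i)$ and $T(f_i)$. For $I\subset\{1,\dots,n\}$, let $e_I$ and $f_I$ be the corresponding sequences, in decreasing order of the index. Let $M_I$ be the orthogonal complement of the planes indexed by $I$. The stabiliser of $e_I$ is
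$$P(e_I)=U(e_I)\rtimes O(M_I),$$
where $U(e_I)$ consists of the elements that act trivially on $e_I^\perp/\langle e_I\rangle$. The same notation applies to $f_I$.

\begin{lem}\label{opposite}
If $0<|I|<n$, the group generated by $U(e_I)$ and $U(f_I)$ contains $\EO(M_n)$.
\end{lem}
\begin{proof}
Call this group $E'$, and pick $i\in I$ and $k\notin I$. By \eqref{swap}, an element of $E'$ carries $(e_i,f_i)$ to $(e_k,f_k)$ and fixes the complement of the two planes. Conjugating by it shows that $t(e_k;v,c)\in E'$ for $v\in M_{I\cup\{k\}}$. For $j\in I$ and $a\in A$ we have $t(e_k;e_ja,0)\in U(e_I)$ and $t(e_k;f_ja,0)\in U(f_I)$. These elements generate $T(e_k)$, so $T(e_k)\subset E'$, and likewise $T(f_k)\subset E'$. By \eqref{swap}, all other $T(e_j)$ and $T(f_j)$ are conjugate to these two within the group that the two generate.
\end{proof}

Let $\mathcal W(M)$ be the semi-simplicial set whose $p$-simplices are the \emph{hyperbolic families}, that is, sequences of $p+1$ mutually orthogonal hyperbolic pairs. For a module $P$, let $\mathcal U(P)$ be the semi-simplicial set of unimodular sequences. We use the following results, which extend those of \cite{vdK80} and \cite{MvdK02}.

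\begin{theorem}[{\cite[Thms. 2.4 and 3.4]{Fri17}}]\label{friedrich}
\leavevmode
\begin{enumerate}
\item If $A$ has stable rank $s$ and $P$ has a free summand of rank $k$, then $\mathcal U(P)$ is $(k-s-1)$-connected.
\item If $A$ is finitely generated as a $\Z$-module, then $\mathcal W(M_0\oplus H^n)$ is $\lfloor\frac{n-6}2\rfloor$-connected for every quadratic module $M_0$.
\end{enumerate}
\end{theorem}
In (2) we have used that such a ring has unitary stable rank at most $3$. Note that $M_0$ may be singular.

\begin{kor}\label{transitive}
If $A$ is finitely generated as a $\Z$-module and $p\leq n-6$, then $\EO(M_n)$ acts transitively on $\mathcal W_p(M_n)$.
\end{kor}
\begin{proof}
By \eqref{swap}, the orbit of $(e_n,f_n)$ contains every neighbour of $(e_n,f_n)$, and hence every neighbour of each of its members. As $\mathcal W(M_n)$ is connected, this proves the case $p=0$. In general, move the first pair to $(e_n,f_n)$ and continue in $M_{n-1}$.
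\end{proof}

For the rest of this section, fix a nonsingular form $V_0$ over $S$ and a lattice $L_0\subset V_0$ that is maximal among even lattices. Then $L_n=L_0\oplus H^n$ is a maximal even lattice in $V_n=V_0\oplus H^n$. Let $\widehat R$ and $\widehat L_n$ be the $N$-adic completions. The lattice $\widehat L_n$ is again maximal, since its even overlattices correspond to those of $L_n$.

A \emph{frame} in $L_n$ or $\widehat L_n$ is an ordered basis of a totally isotropic free direct summand. Frames form semi-simplicial sets $\Fr(L_n)$ and $\Fr(\widehat L_n)$, and each $\Fr_p(\widehat L_n)$ is a profinite set.

\begin{lem}\label{complete}
Every frame $(v_i)$ in $L_n$ or $\widehat L_n$ extends to a hyperbolic family $(v_i,w_i)$. In particular, $\EO(L_n)$ is transitive on $\Fr_p(L_n)$ for $p\leq n-6$.
\end{lem}
\begin{proof}
Let $X$ be the span of the frame. If the pairing map from the lattice to $X^*$ were not onto, some $x\in(X\otimes\Q)\setminus X$ would pair integrally with the lattice. Since $x$ is isotropic, adjoining it would give a larger even lattice. Hence there are $w_j$ with $\lambda(v_i,w_j)=\delta_{ij}$. Subtracting suitable combinations of the $v_i$ makes the $w_j$ isotropic and mutually orthogonal. This last step is valid over any ring.
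\end{proof}

\begin{prop}\label{orbits}
Let $p\leq n-6$ and $m=N^r$. The orbits of $\Gamma_{L_n}(m)$ on $\mathcal W_p(L_n)$ correspond bijectively to the elements of $\mathcal W_p(L_n/m)$. Its orbits on $\Fr_p(L_n)$ correspond bijectively to the congruence classes modulo $m$ in $\Fr_p(\widehat L_n)$.
\end{prop}
\begin{proof}
Eichler transformations of $L_n/m$ lift to $L_n$. By Corollary \ref{transitive} over $R/m$, every element of $\mathcal W_p(L_n/m)$ therefore lifts. By Lemma \ref{complete}, every frame in $\widehat L_n$ is then congruent to one in $L_n$.

For injectivity, consider the double ring $D=R\times_{R/m}R$. Congruent hyperbolic families $\sigma$ and $\sigma'$ give hyperbolic families $(\sigma,\sigma)$ and $(\sigma,\sigma')$ in $L_n\otimes D$. By Corollary \ref{transitive} over $D$, there are congruent isometries $\gamma$ and $\gamma'$ with $\gamma\sigma=\sigma$ and $\gamma'\sigma=\sigma'$. Then $\gamma'\gamma^{-1}\in\Gamma_{L_n}(m)$ takes $\sigma$ to $\sigma'$.

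Now let $v$ and $v'$ be congruent frames, with dual sequences $w$ and $w'$. The matrix $B=(\lambda(v'_i,w_j))$ is congruent to $1$, so $w+w'(1-B)$ is dual to $v'$ and congruent to $w$. Hence $(v,v)$ and $(v,v')$ have dual sequences over $D$ and extend to hyperbolic families, and the same argument applies.
\end{proof}

The next result is the source of the slope one. The use of an isotropic subspace in general position is due to Panin (\cite{Pan87}).

\begin{theorem}\label{acyclic}
In degrees $\leq n-7$, both the augmented chain complex of $\Fr(L_n)$ and the augmented complex of locally constant $\Fl$-valued cochains on $\Fr(\widehat L_n)$ are exact.
\end{theorem}
\begin{proof}
For the first assertion, let $X\subset\Fr(L_n)$ be a finite subcomplex of dimension at most $n-7$. We show that its inclusion is zero on reduced integral homology.

We claim that there is a totally isotropic $n$-dimensional subspace $Y\subset V_n\otimes F$ such that, for each simplex $\sigma$ of $X$, every linear functional on the span of $\sigma$ is given by pairing with a vector of $Y$. We look for $Y$ of the form $\gamma\langle e_1,\dots,e_n\rangle$, with $\gamma$ in the identity component of the isometry group, regarded as an algebraic group over $\Q$. Each $\sigma$ imposes a Zariski open condition on $\gamma$. It is non-empty, because by Witt's theorem some $\gamma$ carries $\langle f_1,\dots,f_{|\sigma|}\rangle$ to the span of $\sigma$, and in the symmetric case we may correct the determinant by a reflection in the last plane. The rational points of a connected linear algebraic group are dense in characteristic zero, so the claim follows. Note that $Y$ meets the span of each $\sigma$ trivially.

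For faces $\tau\leq\sigma$ in $X$, where we allow the empty face, put
$$Y_{\tau,\sigma}\coloneqq L_n\cap\bigl(\langle\tau\rangle_F\oplus(Y\cap\sigma^\perp)\bigr).$$
This is a totally isotropic summand of rank $n-j$, where $j=|\sigma|-|\tau|$. It has a free summand of rank $n-j-1$, so $\mathcal U(Y_{\tau,\sigma})$ is $(n-j-4)$-connected by Theorem \ref{friedrich}.

The intervals $[\tau,\sigma]$ are the cells of a cubical subdivision of the cone on $X$, with $[\tau,\sigma]$ of dimension $j$. Passing to a face of a cube enlarges $Y_{\tau,\sigma}$. We can thus form a double complex
$$D=\bigoplus_{[\tau,\sigma]}C_*(\mathcal U(Y_{\tau,\sigma})),$$
with each summand placed in cubical degree $j$. By the connectivity estimate, $D$ has the homology of the cone, that is, of a point, in degrees $\leq n-4$. The inclusions of the summands with $j=0$ define a chain map $D\to C_*(\Fr(L_n))$.

Let $D'\subset D$ be the subcomplex in which $\mathcal U(Y_{\tau,\sigma})$ is replaced by $\tau$ and its faces. For each non-empty simplex $\rho$, the cubes with $\rho\leq\tau$ again form a cone. Hence $D'\to C_*(X)$ is a quasi-isomorphism. The inclusion of $X$ therefore factors through $D$ on homology, which proves the first assertion.

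We turn to the second. For profinite sets $T$ and $T'$, let $[T,T']$ be the group of global sections of the sheaf on $T$ associated with $U\mapsto\Z[\mathrm{Map}(U,T')]$, where $\mathrm{Map}$ denotes continuous maps. These are the morphism groups of a preadditive category, on which $\mathrm{Map}(-,\Fl)$ is an additive functor. It suffices to show that the augmented complex $[T,\Fr_\bullet(\widehat L_n)]$ is exact in degrees $\leq n-7$ for all $T$. Indeed, taking $T=\Fr_p(\widehat L_n)$ for successive $p$ then produces a contracting homotopy in these degrees.

Taking global sections over a profinite set is exact, so we may pass to the stalk at a point $t\in T$. This stalk is the chain complex of the semi-simplicial set of germs at $t$ of continuous families of frames. Let $X$ be a finite subcomplex of it, of dimension at most $n-7$. Working over $\Q_p$ for each $p\mid N$, choose $Y\subset\widehat L_n[1/N]$ as above for the values at $t$ of the simplices of $X$. The defining property of $Y$ persists near $t$, so the submodules $\langle\tau\rangle\oplus(Y\cap\sigma^\perp)$ vary continuously there. The Grassmannians of $\widehat L_n$ and of $\widehat L_n[1/N]$ are homeomorphic, so the intersections of these submodules with $\widehat L_n$ have continuous local bases. Their germs of sections thus form free modules $Y_{\tau,\sigma}$ of rank $n-j$ over the ring of germs of continuous maps $T\to\widehat R$. This ring is semi-local, so it has stable rank one, and the preceding argument applies without change.
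\end{proof}

We end with the only step that uses the classification into types.

\begin{lem}\label{dense}
Let $V=V'\oplus H$ be nonsingular over $S$, of Witt index at least $3$, and let $(e,f)$ be the standard pair of $H$. The subgroup generated by $O(H)$, $T(e)$ and $T(f)$ is $N$-adically dense in $O(V)$.
\end{lem}
\begin{proof}
Over $F$, the groups $T(e)$ and $T(f)$ are the unipotent radicals of opposite parabolic subgroups. They generate a group $\Omega$, which is classically known to be the symplectic group, the special unitary group, or the common kernel of the determinant and the spinor norm (\cite[Prop. 6.2]{BT73}, \cite[Ch. 6]{HO89}).

Every $\gamma\in O(V)$ can be moved into $\Omega$ by an element of $O(H)$. In the alternating case there is nothing to do. In the symmetric case, the spinor norm of $\gamma$ is represented by a unit of $S$, because $S$ is a principal ideal domain (\cite[IV.6]{Knu91}). The reflections in the vectors $e+fu$, for $u\in S^\times$, have spinor norm $u$, so their products realise all possible invariants. In the hermitian case, Assumption \ref{ass} provides a vector $v=e+fa$ with $\lambda(v,v)=1$. Scaling $v$ by a unit of norm one realises every possible determinant.

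Now write $\gamma\in O(V)\cap\Omega$ as a product of Eichler transformations over $F$. As $\Z[1/N]$ is $N$-adically dense in $\Q$, each factor is a limit of Eichler transformations over $S$.
\end{proof}

\section{Stability of the completed homology}\label{stability}
We keep the notation $V_n$ and $L_n$, and filter $O(L_n)$ and its subgroups by the groups $\Gamma_r=\Gamma_{L_n}(N^r)$. We abbreviate $A_q(O(L_n))$ to $A_q(n)$, and $A_q(O(L_I))$ to $A_q(L_I)$. The group $O(V_n)$ acts on $A_q(n)$, which is dual to $\tH^q(V_n)$. Let $s\colon A_q(n-1)\to A_q(n)$ be the stabilisation map.

\begin{lem}\label{unipotent}
The inclusion induces an isomorphism $A_*(L_I)\to A_*(P(e_I))$. The group $U(e_I)$, formed over $R$ or over $S$, acts trivially on $A_*(P(e_I))$.
\end{lem}
\begin{proof}
An element $u\in U(e_I)$ is determined by the vectors $uf_i$ for $i\in I$. Their components in $L_I$ define a homomorphism to $(L_I)^{|I|}$, whose kernel is central and is a saturated subgroup $Z$ of the group of $|I|\times|I|$ matrices. The group $U(e_I)\cap\Gamma_r$ is a central extension of $N^r(L_I)^{|I|}$ by $N^rZ$. Since $\ell\mid N$, the transition maps vanish on the homology in positive degrees of both of these free abelian groups. Hence $A_q(U(e_I))=0$ for $q>0$.

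By the Hochschild-Serre spectral sequence, the projection $P(e_I)\to O(L_I)$ induces an isomorphism on $A_*$. The inclusion is a section of it, and it is unchanged by conjugation with $U(e_I)$.
\end{proof}

\begin{prop}\label{fixed}
For $n\geq3$, the image of $s\colon A_*(n-1)\to A_*(n)$ is fixed pointwise by $O(V_n)$.
\end{prop}
\begin{proof}
The map $s$ factors through $A_*(P(e_n))$ and through $A_*(P(f_n))$. So its image is fixed by $T(e_n)$ and $T(f_n)$, by Lemma \ref{unipotent}. It is also fixed by the isometries of the last plane, as these centralise $O(V_{n-1})$. The stabiliser of an element of $A_*(n)$ is $N$-adically closed, because $\Gamma_r$ acts trivially on $H_*(\Gamma_r)$. Now apply Lemma \ref{dense}.
\end{proof}

\begin{theorem}\label{stable}
Let $n\geq d+7$. Then $s\colon A_d(n-1)\to A_d(n)$ is surjective and $s\colon A_d(n)\to A_d(n+1)$ is injective. In particular, $O(V_n)$ acts trivially on $A_d(n)$.
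\end{theorem}

The last assertion follows from the first and Proposition \ref{fixed}. We prove the first two by induction on $d$, so assume that they hold in all degrees $q<d$. For such $q$, write $A_q$ for the stable value of $A_q(m)$. It carries the trivial action. The map $A_q(m)\to A_q$ is surjective for $m\geq q+6$ and bijective for $m\geq q+7$. We need three constructions.

\emph{The spectral sequence of frames.} Let $\Gamma_r$ act on the augmented chain complex of the $(n-6)$-skeleton of $\Fr(L_n)$. In the limit over $r$ we obtain a spectral sequence $E^j_{p,q}=E^j_{p,q}(n)$ of profinite $O(L_n)$-modules, with $p\geq-1$. By Theorem \ref{acyclic}, it converges to zero in total degrees $p+q\leq n-7$.

We have $E^1_{-1,q}=A_q(n)$. By \eqref{ind} and Lemmas \ref{complete} and \ref{unipotent}, $E^1_{p,q}$ is induced from the $P(e_I)$-module $A_q(L_I)\cong A_q(n-p-1)$, where $|I|=p+1$. An element $x\in A_q(L_I)$ defines an element $e_I\otimes x$, which is fixed by $U(e_I)$, and an element $f_I\otimes x$, which is fixed by $U(f_I)$. Let $Z_{p,q}=Z_{p,q}(n)$ be the kernel of $d^1$ on $E^1_{p,q}$.

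Put $C_p=E^1_{p,0}$, and write $\partial$ for its differential. By Proposition \ref{orbits}, $C_\bullet$ is dual to the complex of locally constant cochains on $\Fr(\widehat L_n)$. So it is exact in degrees $\leq n-7$. For $q<d$, the inclusions of the stabilisers define an equivariant chain map
$$\pi\colon E^1_{p,q}\longrightarrow C_p\cotimes A_q,$$
which is induced from $A_q(L_I)\to A_q$.

\emph{The spectral sequence of the cube.} Consider the semi-simplicial $\Gamma_r$-set with $p$-simplices $\bigsqcup_{|I|=p+1}\Gamma_r/(\Gamma_r\cap O(L_I))$, for $p\leq n-6$. In the limit it gives a spectral sequence with
$$\mathcal E^1_{p,q}=\bigoplus_{|I|=p+1}A_q(L_I),\qquad p\geq-1.$$
It has an analogous map $\pi$, in which $C_\bullet$ is replaced by the augmented chain complex of the $(n-6)$-skeleton of a simplex with $n$ vertices. Sending the coset of $\gamma$ to $\gamma e_I$, or to $\gamma f_I$, defines two maps of spectral sequences $e_*,f_*\colon\mathcal E\to E$. They are compatible with $\pi$, and on column $-1$ both are induced by the identity of $A_*(n)$.

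\emph{Multiplication by a cycle.} Write $u=e_n$ and $v=e_{n-1}$, and consider the $1$-cycle
$$\xi=(v,-u)+(-u,-v)+(-v,u)-(v,-u-v)-(-u-v,u).$$
Each of the five frames has determinant $1$ with respect to $(u,v)$. Hence
\begin{equation}\label{xi}
\xi=\sum_in_i\gamma_i(u,v)\quad\text{with}\quad\sum_in_i=1,
\end{equation}
where the $\gamma_i$ lie in the image of $SL_2(\Z)$ in $\EO(L_n)$ and fix $L_{n-2}$ pointwise. Concatenation with $\xi$ is a chain map of degree $2$ from the frames in $L_{n-2}$ to the frames in $L_n$, and it is $O(L_{n-2})$-equivariant. As in \cite{NS89}, it induces a map of spectral sequences
$$\xi*\colon E^j_{p-2,q}(n-2)\longrightarrow E^j_{p,q}(n),$$
which is compatible with $\pi$.

\begin{lem}\label{rows}
Let $q<d$ and $p\geq-1$.
\begin{enumerate}
\item If $p+q\leq n-7$, then $\pi$ is surjective on $E^1_{p,q}$, and $Z_{p,q}$ is the preimage of the cycles.
\item If $p+q\leq n-8$, then $\pi$ is bijective on $E^1_{p,q}$, and $E^2_{p,q}=0$.
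\item If $p\geq1$ and $p+q\leq\min\{n-7,d+1\}$, then $\xi*Z_{p-2,q}(n-2)$ consists of permanent cycles.
\end{enumerate}
Statements 1 and 2 also hold for $\mathcal E$.
\end{lem}
\begin{proof}
Induction is exact, so $\pi$ is surjective if $n-p-1\geq q+6$ and bijective if $n-p-1\geq q+7$. This gives (1). For (2), let $z\in Z_{p,q}$. Then $\pi(z)$ is a boundary, since $C_\bullet$ is exact. Lift a bounding chain using (1), and use that $\pi$ is injective on $E^1_{p,q}$. The same arguments apply to $\mathcal E$.

For (3), the higher differentials on $Z_{p-2,q}(n-2)$ land in total degree $p+q-3\leq(n-2)-8$, and in rows at most $p+q-2<d$. Their targets vanish by (2).
\end{proof}

The heart of the proof is the following vanishing statement.

\begin{lem}\label{vanish}
Let $q<d$, $p\geq1$ and $p+q\leq n-7$. Let $\theta\colon Z_{p,q}\to M$ be a continuous homomorphism of profinite $\EO(L_n)$-modules that vanishes on $\xi*Z_{p-2,q}(n-2)$. Suppose that one of the following holds:
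\begin{enumerate}
\item[(i)] $\EO(L_n)$ acts trivially on $M$;
\item[(ii)] $\theta(e_*z)=\theta(f_*z)$ for every $d^1$-cycle $z\in\mathcal E^1_{p,q}$.
\end{enumerate}
Then $\theta=0$.
\end{lem}
\begin{proof}
We first treat $\ker\pi$, which lies in $Z_{p,q}$ by Lemma \ref{rows}. Let $I=\{n-p,\dots,n\}$ and $I'=I\setminus\{n-1,n\}$. By exactness of induction and Lemma \ref{complete}, $\ker\pi$ is topologically generated over $\EO(L_n)$ by the elements $e_I\otimes y$ with $y\in\ker(A_q(L_I)\to A_q)$.

We claim that $\theta(e_I\otimes y)$ is invariant under $\EO(L_n)$. This is clear in case (i). In case (ii), $y$ is a cycle in $\mathcal E^1_{p,q}$ by Lemma \ref{rows}, so $\theta(e_I\otimes y)=\theta(f_I\otimes y)$. This element is fixed by $U(e_I)$ and by $U(f_I)$, and Lemma \ref{opposite} proves the claim. By \eqref{xi} we now obtain
$$\theta(e_I\otimes y)=\sum_in_i\gamma_i\,\theta(e_I\otimes y)=\theta\bigl(\xi*(e_{I'}\otimes y)\bigr)=0,$$
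since $e_{I'}\otimes y\in Z_{p-2,q}(n-2)$ by Lemma \ref{rows}.

Thus $\theta$ descends to a map $\bar\theta$ on $\pi(Z_{p,q})=\partial C_{p+1}\cotimes A_q$. Let $J=\{n-p-1,\dots,n\}$ and $J'=J\setminus\{n-1,n\}$. The source of $\bar\theta$ is topologically generated over $\EO(L_n)$ by the elements $\partial e_J\otimes a$ with $a\in A_q$. Lemma \ref{rows} for $\mathcal E$ provides a cycle $z$ with $\pi(z)=\partial J\otimes a$. In case (ii) it follows that
$$\bar\theta(\partial e_J\otimes a)=\theta(e_*z)=\theta(f_*z)=\bar\theta(\partial f_J\otimes a),$$
and this element is fixed by $U(e_J)$ and by $U(f_J)$. So in both cases $\bar\theta(\partial e_J\otimes a)$ is invariant under $\EO(L_n)$. We have
$$\sum_in_i\gamma_i\,\partial e_J=\partial(\xi*e_{J'})=\xi*\partial e_{J'},$$
and Lemma \ref{rows} provides $\zeta\in Z_{p-2,q}(n-2)$ with $\pi(\zeta)=\partial e_{J'}\otimes a$. Hence $\bar\theta(\partial e_J\otimes a)=\theta(\xi*\zeta)=0$.
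\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We first prove surjectivity, so let $n\geq d+7$. The image of $d^1\colon E^1_{0,d}\to A_d(n)$ is topologically spanned by the translates of the image of $s$. By Proposition \ref{fixed}, it equals the image of $s$. Therefore $E^2_{-1,d}=\operatorname{coker}s$. Since $E^\infty_{-1,d}=0$, it suffices to show that the differentials
$$d^{p+1}\colon E^{p+1}_{p,q}\longrightarrow E^{p+1}_{-1,d},\qquad p\geq1,\quad p+q=d,$$
vanish.

The earlier differentials $d^j$, $j\geq 2$, on these positions land in total degree $d-1\leq n-8$ and in rows below $d$. So they vanish, both in $E$ and in $\mathcal E$, by Lemma \ref{rows}(2). Thus $d^{p+1}$ defines a map $\theta$ on all of $Z_{p,q}$. It vanishes on $\xi*Z_{p-2,q}(n-2)$ by Lemma \ref{rows}(3). For a cycle $z\in\mathcal E^1_{p,q}$, both $\theta(e_*z)$ and $\theta(f_*z)$ are the image of $d^{p+1}z$, because $e_*$ and $f_*$ agree on column $-1$. Case (ii) of Lemma \ref{vanish} gives $\theta=0$.

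We now show that $s\colon A_d(n-1)\to A_d(n)$ is injective for $n\geq d+8$. By what we have just proved, $A_d(n-1)$ carries the trivial action, so $E^1_{0,d}=C_0\cotimes A_d(n-1)$. Interchanging the last two planes centralises $O(L_{n-2})$. Hence, for $x\in A_d(n-2)$,
$$d^1\bigl((e_n,e_{n-1})\otimes x\bigr)=\partial(e_n,e_{n-1})\otimes s(x).$$
The map $A_d(n-2)\to A_d(n-1)$ is surjective, so the image of $d^1$ in $E^1_{0,d}$ is $\partial C_1\cotimes A_d(n-1)$. Its cokernel is $A_d(n-1)$. It follows that $E^2_{0,d}$ is the kernel of $s\colon A_d(n-1)\to A_d(n)$, with the trivial action.

Since $E^\infty_{0,d}=0$, it suffices to show that the differentials
$$d^p\colon E^p_{p,q}\longrightarrow E^p_{0,d},\qquad p\geq2,\quad p+q=d+1,$$
vanish. The earlier differentials $d^j$, $j\geq2$, land in total degree $d\leq n-8$ and in rows below $d$, so $d^p$ is defined on all of $Z_{p,q}$. Lemma \ref{rows}(3) and case (i) of Lemma \ref{vanish} show that it is zero.
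\end{proof}

\begin{kor}\label{independent}
Let $V$ and $V'$ be nonsingular forms over $S$, with $V$ of Witt index $g\geq d+7$. Then $O(V)$ acts trivially on $\tH^d(V)$, and $\tH^d(V\oplus V')\to\tH^d(V)$ is bijective.
\end{kor}
\begin{proof}
As $S$ is a principal ideal domain, we have $V\cong V_0\oplus H^g$ and $V'\oplus(-V')\cong H^m$. Theorem \ref{stable} gives the first assertion, and the second when $V'$ is hyperbolic. In the sequence
$$V\subset V\oplus V'\subset V\oplus V'\oplus(-V')\subset V\oplus V'\oplus(-V')\oplus V',$$
the composite of any two consecutive inclusions therefore induces a bijection on $\tH^d$. It follows that each inclusion does.
\end{proof}

It remains to identify the stable value. Let $W$ be a nonsingular form over $R$. The map $B\Gamma_W(N^r)\to\GW(R)$ is canonically constant after reduction modulo $N^r$. Subtracting the class of $W$ gives a map $B\Gamma_W(N^r)\to\Phi_r$. These maps are compatible with orthogonal sums and with varying $r$, and they induce
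$$\kappa_W\colon\HH^*\longrightarrow\tH^*(W[1/N]).$$

\begin{theorem}\label{identify}
If $W[1/N]$ has Witt index at least $d+7$, then $\kappa_W$ is bijective in degree $d$. Moreover, $\HH^d$ is finite.
\end{theorem}
\begin{proof}
The form $W$ is an orthogonal summand of $H^n$ for all large $n$. By Corollary \ref{independent}, we may therefore assume that $W=H^n$, with $n$ as large as we wish. Let $G_n=O(H^n)$, and let $G_n(r)$ be its image modulo $N^r$.

By Corollary \ref{transitive} and Proposition \ref{orbits}, the spaces of destabilisations for the families $G_n$ and $G_n(r)$ agree, through dimension $n-6$, with $\mathcal W(H^n)$ over $R$ and over $R/N^r$. Theorems \ref{friedrich} and \ref{machine}, with $a=8$, show that the homology of both families is stable in degrees $\leq(n-9)/2$, whatever the value of $r$.

The group completion theorem identifies $\GW(R)_0$ with $BG_\infty^+$, and similarly over $R/N^r$. The commutator subgroup of the stable isometry group over $R/N^r$ is the elementary subgroup (\cite[Sec. 5.4]{HO89}), whose generators lift to $R$. Let $B_r$ be the covering space of $\GW(R/N^r)_0$ that corresponds to the image of $\pi_1\GW(R)$. It follows that $BG_\infty(r)\to B_r$ is the pullback to $B_r$ of an acyclic map, and is therefore a homology equivalence. We obtain maps of fibre sequences
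$$\begin{array}{ccccc}
B\Gamma_W(N^r)&\longrightarrow&BG_n&\longrightarrow&BG_n(r)\\
\downarrow&&\downarrow&&\downarrow\\
\Phi_r&\longrightarrow&\GW(R)_0&\longrightarrow&B_r
\end{array}$$
whose middle and right-hand maps are homology isomorphisms in degrees $\leq(n-9)/2$.

Take the colimit over $r$ of the Serre spectral sequences. The lower row consists of infinite loop maps, so its $E_2$-page is the tensor product of its edges. The upper row gives \eqref{HS}, which has the same property in rows $q\leq n-7$ by Corollary \ref{independent}. For large $n$, Lemma \ref{compare}(2) shows that $\kappa_W$ is bijective in degree $d$.

Finally, $H^d(G_n)$ is finite, and so is each $H^p(\widehat G_n)$ by Lemma \ref{lazard}. Induction on $d$ in \eqref{HS} shows that $E_2^{0,d}\cong\HH^d$ is finite.
\end{proof}

Every nonsingular $V$ over $S$ is an orthogonal summand of some $H^n$. So Corollary \ref{independent} and Theorem \ref{identify} together prove Theorem \ref{mainintro}.

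\section{Applications}
Let $V$ be a nonsingular form over $S$ of Witt index $g$, and let $\Gamma\subset O(V)$ be a congruence subgroup. Then $\Gamma$ preserves a lattice, which we may rescale to be even. To compare $\Gamma$ with Grothendieck-Witt theory, we must make it act on a nonsingular form over $R$. The second construction below is Zarhin's trick (\cite{Zar85}).

\begin{lem}\label{model}
Let $L\subset V$ be an even lattice preserved by $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ acts trivially on $L^\#/L$, there is a nonsingular form $W$ over $R$ with $W[1/N]=V\oplus V'$ that is preserved when $\Gamma$ acts trivially on $V'$.
\item There is always a nonsingular even lattice $W\subset V^8$ that is preserved by the diagonal action of $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), embed $L$ isometrically in a nonsingular form $W$, such as the hyperbolic form on $L$. Then $V$ splits off from $W[1/N]$, and the orthogonal projection of $W$ to $V$ lies in $L^\#$. Hence $(\gamma-1)W\subset(\gamma-1)L^\#\subset L\subset W$ for $\gamma\in\Gamma$.

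For (2), choose $k\geq1$ with $N^kL^\#\subset L$. Write $N^{2k}-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integral $4\times4$ matrix $B$ with $B^tB=BB^t=N^{2k}-1$. Put
$$W=\{(x+By,y)\mid x\in L^4,\ y\in(L^\#)^4\}.$$
This lattice is preserved by $\Gamma$. The pairing of two of its elements is
$$\lambda(x,x')+\lambda(x,By')+\lambda(By,x')+\lambda(N^ky,N^ky'),$$
so $W$ is even. Suppose that $(u,v)\in W^\#$. Then $u\in(L^\#)^4$ and $w\coloneqq B^tu+v\in L^4$. Hence $v\in(L^\#)^4$ and $u-Bv=N^{2k}u-Bw\in L^4$, which says that $(u,v)\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formulaintro}]
The first statement is \eqref{HS} combined with Theorem \ref{mainintro}.

For the second, take $W$ from Lemma \ref{model}(1) if its hypothesis holds, and from Lemma \ref{model}(2) otherwise. In the latter case $\ell$ is odd. The kernels $\Gamma_r$ of $\Gamma\to Q_r$ are cofinal among the congruence subgroups of $O(V)$. We claim that
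$$\HH^d\xrightarrow{\ \kappa_W\ }\tH^d(W[1/N])\longrightarrow\tH^d(V)$$
is bijective for $d\leq g-7$. The first map is bijective by Theorem \ref{identify}. In the first case, the second map is bijective by Corollary \ref{independent}. In the second case it is restriction along the diagonal $O(V)\to O(V^8)$, and Corollary \ref{independent} reduces us to $V=H^g$. There, $\kappa$ identifies it with the map induced by multiplication by $8$ on the connected infinite loop spaces $\Phi_r$. This is bijective since $\ell$ is odd.

The map $\pi_1Y_r\to Q_r$ is surjective, because $\Gamma\to Q_r$ is. So the homotopy fibre of $Y_r\to BQ_r$ is connected, and translation identifies it with $\Phi_r$. The map $B\Gamma\to Y_r$ is thus a map of fibrations over $BQ_r$, given on fibres by $B\Gamma_r\to\Phi_r$. In the colimit over $r$, the induced map of $E_2$-pages is bijective in rows $q\leq g-7$, by the claim. We conclude by Lemma \ref{compare}(1).
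\end{proof}

\begin{proof}[Proof of Corollary \ref{boundintro}]
The group $\widehat\Gamma$ is a closed subgroup of $\prod_{p\mid N}GL_m(\Z_p)$, where $m=[F:\Q]\operatorname{rank}(V)$. Hence (1) follows from Theorem \ref{formulaintro}(1), Lemma \ref{lazard} and the finiteness of the groups $\HH^q$.

By the same finiteness, there is an $r$ such that $H^q(\Gamma_L(N^r))\to\tH^q(V)$ is surjective for all $q\leq g-7$. The same then holds for every congruence subgroup $\Gamma\subset\Gamma_L(N^r)$. So all differentials vanish on $E_2^{0,q}$ for $q\leq g-7$. By multiplicativity they vanish on the whole of these rows, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{localintro}]
By Theorem \ref{mainintro}, the map between the spectral sequences \eqref{HS} of $\Gamma'$ and $\Gamma$ is given in rows $q\leq d$ by $H^p(\widehat\Gamma{}')\otimes\HH^q\to H^p(\widehat\Gamma)\otimes\HH^q$. Now apply Lemma \ref{compare}(1).
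\end{proof}

We conclude with two examples.

\begin{ex}
Take $R=\Z$, $\varepsilon=-1$ and $N=\ell$. For $r\geq2$, the completion of the principal congruence subgroup $Sp_{2g}(\Z,\ell^r)$ is a uniform group of dimension $g(2g+1)$. By Corollary \ref{boundintro}, for all sufficiently large $r$ there is an additive isomorphism
$$H^*(Sp_{2g}(\Z,\ell^r),\Fl)\cong\Lambda^*\bigl(\Fl^{\,g(2g+1)}\bigr)\otimes\HH^*$$
in degrees $\leq g-7$. The left-hand side is the cohomology of the moduli space of principally polarised abelian varieties of dimension $g$ with a full level $\ell^r$ structure.
\end{ex}

\begin{ex}\label{gauss}
Take $R=\Z[i]$ with the trivial involution, $\varepsilon=1$ and $N=2\ell$, and put $\varpi=1+i$. Let $M=\mathrm{diag}(1,\dots,1)$ have rank $m$, so that its Witt index is $\lfloor m/2\rfloor$. Rescaling the form does not change the isometry group, so $O(M)$ is also the isometry group of $\mathrm{diag}(i,\dots,i)$. For even $m$, these are the forms whose stable homology is left open in \cite{Nad25}.

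We have $\lambda(x,x)\equiv(\sum_jx_j)^2\pmod 2$. Hence the vectors of even norm form the lattice $L=\{x\mid\sum_jx_j\in\varpi R\}$, which is preserved by $O(M)$. Its dual is $L^\#=M+Rz$, where $z=(1,\dots,1)/\varpi$. Any $\gamma\in O(M)$ acts trivially on the groups $M/L$ and $L^\#/M$, as both have order two. In particular, $y=\gamma z-z$ lies in $M$. From $\lambda(\gamma z,\gamma z)=\lambda(z,z)$ we get $\lambda(y,y)=-2\lambda(z,y)\in\varpi R$, and so $y\in L$.

Thus $O(M)$ acts trivially on $L^\#/L$, and Theorem \ref{formulaintro}(2) applies for every prime $\ell$. In degrees $\leq\lfloor m/2\rfloor-7$, it expresses $H^*(O(M),\Fl)$ in terms of the congruence quotients of $O(M)$ and the Grothendieck-Witt theory of quadratic forms over $\Z[i]$ and its finite quotients.
\end{ex}

\end{document}
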